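# Asymptotic equivalence and optimal detection of parameter instability in time-varying GARCH models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a time-varying GARCH process with a known noise density is asymptotically equivalent, in the sense of Le Cam, to a Gaussian white noise model. The equivalence is global and does not require a finite variance. It holds for coefficient curves of Hölder smoothness $s>1/2$ and fails for $s\le 1/2$. It follows from a general principle: two regular locally stationary models with the same Fisher information are asymptotically equivalent. The drift of the white noise is an isometric embedding of the information metric, which replaces the variance-stabilizing transformation when several parameters vary. As an application, we find the exact minimax constant for testing that one coefficient is constant while the others are unknown functions of time.

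## 1 Introduction

Long series of daily returns are seldom well described by a single stationary model (Mikosch and Stărică, 2004; Stărică and Granger, 2005). A standard remedy is to let the volatility coefficients drift. The tv-GARCH$(p,q)$ model is
$$X_t=\sigma_t\xi_t,\qquad \sigma_t^2=a_0\Big(\frac tT\Big)+\sum_{j=1}^pa_j\Big(\frac tT\Big)X_{t-j}^2+\sum_{j=1}^qb_j\Big(\frac tT\Big)\sigma_{t-j}^2,\qquad 1\le t\le T,\tag{1.1}$$
with an i.i.d. noise $\xi$. For $q=0$, this is the tv-ARCH model of Dahlhaus and Subba Rao (2006). Estimators and confidence bands for the coefficient curves are studied in Fryzlewicz et al. (2008), Dahlhaus et al. (2019) and Karmakar et al. (2022).

Truquet (2017) asked which of the coefficients really move. For tv-ARCH processes, he constructed a test of constancy, and estimators of the constant coefficients that are efficient for a Gaussian noise. Such results treat one statistical problem at a time. In particular, they do not say how small a drift in one coefficient can be detected when the other coefficients are unknown.

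In this paper, we identify the whole statistical experiment. Let $\theta(\cdot)$ be the vector of coefficient curves and $I$ the Fisher information of the stationary GARCH model. We show that observing (1.1) is asymptotically equivalent to observing
$$dY(u)=F(\theta(u))\,du+T^{-1/2}dW(u),\qquad 0\le u\le1,\tag{1.2}$$
where $W$ is a standard Brownian motion in $\mathbb R^N$ and $DF'DF=I$. Every decision problem with a bounded loss therefore has the same asymptotic solution in (1.1) and (1.2). The result is proved for a general class of nonlinear locally stationary models. We use it to obtain the detection boundary for parameter instability, including its constant.

Equivalence with white noise goes back to Brown and Low (1996) and Nussbaum (1996). The closest result to ours is that of Grama and Nussbaum (2002a), who treat independent observations driven by one scalar curve with $s>1/2$. Carter (2007) considers Gaussian regression with an unknown variance. For dependent data, Grama and Neumann (2006) give a local equivalence for nonparametric autoregression, and Golubev et al. (2010) treat stationary Gaussian series. Butucea et al. (2024) treat locally stationary Gaussian series. We know of no earlier result of this kind for nonlinear locally stationary processes.

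We keep from Grama and Nussbaum the principle of adding squared Hellinger errors over short blocks, but three further ingredients are needed. Their functional Hungarian construction (Grama and Nussbaum, 2002b) concerns independent real variables, so we prove a version for dependent vectors. Sample splitting is not available, so each block is localized with an estimator computed from its past. Finally, a variance-stabilizing reparametrization need not exist in dimension two or more, so we use the embedding theorem of Nash (1956).

Section 2 introduces the models and the assumptions. Section 3 states the equivalence theorems, and Section 4 deals with testing. The proofs are given in the supplementary material that follows the references.

## 2 Locally stationary models and tv-GARCH processes

### 2.1 Formulation and notations

Let $\Theta\subset\mathbb R^d$ be compact, and let $E$ be a Polish space with a $\sigma$-finite measure $\nu$. A *history* is a finite sequence $x$ of points of $E$, possibly the empty sequence $\emptyset$. A *model* is a jointly measurable family of positive $\nu$-densities $g_\theta(\cdot\mid x)$, $\theta\in\Theta$.

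For a curve $\theta:[0,1]\to\Theta$, we set $\theta_t=\theta(t/T)$ and $x_t=(X_1,\dots,X_t)$. We denote by $P_{T,\theta}$ the law of $x_T$ when $X_t$ has conditional density $g_{\theta_t}(\cdot\mid x_{t-1})$. For $0<s\le1$ and $M>0$, let
$$\mathcal C(s,M)=\{\theta:[0,1]\to\Theta\ :\ |\theta(u)-\theta(u')|\le M|u-u'|^s\},$$
and let $\mathcal E_T=(P_{T,\theta}:\theta\in\mathcal C(s,M))$.

The deficiency of an experiment $(P_\theta)$ with respect to $(Q_\theta)$ is the infimum of $\sup_\theta\|\mathsf KP_\theta-Q_\theta\|_{TV}$ over Markov kernels $\mathsf K$. The Le Cam distance $\Delta$ is the larger of the two deficiencies. We write $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$, so that $\|P-Q\|_{TV}\le H(P,Q)$. The letters $c$ and $C$ denote positive constants which may change from line to line.

### 2.2 Assumptions

The assumptions concern only the model with a *constant* parameter. Let $(\xi_t)$ be i.i.d. with values in a Polish space, and let $\Phi_\theta$ be a measurable map such that $\Phi_\theta(x,\xi_1)$ has density $g_\theta(\cdot\mid x)$. Starting from a history $x$, we append the successive observations $X_t=\Phi_\theta(x^{\theta,x}_{t-1},\xi_t)$, and we call $x_t^{\theta,x}$ the history after $t$ steps.

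The model is *regular* if there are a measurable function $V(x)\ge1$ and a measurable score $S_\theta(y\mid x)\in\mathbb R^d$ for which A1–A4 hold for all $\theta,\theta',x,t$. We write $S_t^{\theta,x}=S_\theta(X_t\mid x_{t-1}^{\theta,x})$.

**A1 (smoothness).** The variable $S_1^{\theta,x}$ is centered, $\|S_1^{\theta,x}\|_k\le Ck^CV(x)$ for all $k\ge1$, and, given the history $x$,
$$\big\|\sqrt{g_{\theta'}}-\sqrt{g_\theta}\,\big(1+\tfrac12(\theta'-\theta)\cdot S_\theta\big)\big\|_{L^2(\nu)}\le CV(x)^2|\theta'-\theta|^2 .$$

**A2 (stability).** $\mathbb E\exp\big(cV(x_t^{\theta,x})\big)\le C\big(1+e^{CV(x)-ct}\big)$.

**A3 (forgetting).** $\mathbb E|S_t^{\theta,x}-S_t^{\theta,\emptyset}|^2\le Ce^{CV(x)-ct}$.

**A4 (identifiability).** $\mathbb E\,H^2\big(g_\theta(\cdot\mid x_t^{\theta,x}),g_{\theta'}(\cdot\mid x_t^{\theta,x})\big)\ge c|\theta-\theta'|^2-Ce^{CV(x)-ct}$.

A regular model has a Fisher information $I(\theta)=\lim_t\operatorname{Var}(S_t^{\theta,\emptyset})$; see (B.1). For the white noise representation, we add the following condition.

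**A5.** The function $I$ extends to a $C^\infty$ positive definite matrix function on a neighborhood of $\Theta$.

### 2.3 The tv-GARCH model

In (1.1), we take $\theta=(a_0,\dots,a_p,b_1,\dots,b_q)$, with $p\ge1$ if $q\ge1$. For $t\le0$, we set $X_t=0$ and $\sigma_t^2=a_0(0)/(1-\sum_jb_j(0))$.

**G1.** The noise has a known positive density $f$, of class $C^2$ on $\mathbb R\setminus\{0\}$, and $\mathbb E|\xi_1|^{r}<\infty$ for some $r>0$. The function $\psi(y)=-\frac12\big(1+yf'(y)/f(y)\big)$ satisfies $\|\psi(\xi_1)\|_k\le Ck^C$ for $k\ge1$, and $\mathbb E|\xi_1\psi'(\xi_1)|^2<\infty$.

**G2.** The set $\Theta$ is a compact subset of $\mathcal U$. Here $\mathcal U$ is the set of parameters with positive coordinates, a negative top Lyapunov exponent and, if $q\ge1$, coprime polynomials $A(z)=\sum_{j\ge1}a_jz^j$ and $1-B(z)=1-\sum_jb_jz^j$.

Condition G1 holds for the Gaussian, Laplace and Student laws, with any number of degrees of freedom. A negative Lyapunov exponent is the condition for strict stationarity (Bougerol and Picard, 1992). Integrated and infinite-variance parameters are thus allowed.

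## 3 Asymptotic results

### 3.1 The equivalence principle

**Theorem 1.** *Consider two regular models on $\Theta$ with the same Fisher information, and let $\mathcal E_T^A,\mathcal E_T^B$ be their experiments. For $s\in(1/2,1]$ and $M>0$, there exist $C,\kappa>0$ such that*
$$\Delta(\mathcal E_T^A,\mathcal E_T^B)\le CT^{-\kappa}.$$

The two models may have different state spaces and different dependence structures.

### 3.2 The white noise model

Under A5, a partition of unity extends $I$ from a neighborhood of $\Theta$ to a smooth Riemannian metric on a $d$-dimensional torus. By Nash (1956, Theorem 2), every compact $C^\infty$ Riemannian manifold of dimension $d$ has a $C^\infty$ isometric embedding in $\mathbb R^N$, with $N=d(3d+11)/2$. Hence there is an injective $C^\infty$ map $F$, defined near $\Theta$, such that
$$DF(\theta)'DF(\theta)=I(\theta).\tag{3.1}$$
We fix any such map and denote by $\mathcal G_T$ the experiment (1.2) with $\theta\in\mathcal C(s,M)$.

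**Theorem 2.** *Consider a regular model satisfying A5.*

1. *If $s\in(1/2,1]$, then $\Delta(\mathcal E_T,\mathcal G_T)\le CT^{-\kappa}$ for some $\kappa>0$.*
2. *If two such models are asymptotically equivalent, their Fisher informations coincide on the interior of $\Theta$.*
3. *If $s\le1/2$ and $\Theta$ has an interior point, then $\liminf_T\Delta(\mathcal E_T,\mathcal G_T)>0$. Moreover, the conclusion of Theorem 1 is false in general for $s\le1/2$.*

**Theorem 3.** *Assume G1 and G2, and let $\mathcal E_T$ be the experiment generated by (1.1). Set*
$$I(\theta)=\mathbb E\psi(\xi_1)^2\cdot\mathbb E_\theta\big[\nabla_\theta\log\sigma_0^2\,(\nabla_\theta\log\sigma_0^2)'\big],$$
*which is the Fisher information of the stationary GARCH model. Then A5 holds, and $\Delta(\mathcal E_T,\mathcal G_T)\le CT^{-\kappa}$ for $s\in(1/2,1]$. If $s\le1/2$ and $\Theta$ has an interior point, the two experiments are not asymptotically equivalent.*

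**Notes.**

1. Equivalence passes to every subset of $\mathcal C(s,M)$. It therefore covers smoother curves, and the semiparametric models of Truquet (2017) in which some coefficients are constant.
2. For $d=1$, one can take $F=\int\sqrt I$, as in Grama and Nussbaum (2002a). For $d\ge2$, equation (3.1) has a solution with $N=d$ only if the metric $I$ is flat. This already fails for the Gaussian location-scale family.
3. For independent observations, A2 and A3 hold trivially with $V=1$. Theorem 2 then extends the theory of Grama and Nussbaum to vector parameters.
4. Finite-state chains, a class of locally stationary Markov chains (Truquet, 2019), are also covered. Suppose that the transition matrix has positive entries and is a smooth injective immersion of $\theta$. Take $V=1$. The Doeblin coupling gives A3. After one step, every state has a probability bounded below, which gives A4. The invariant law is smooth in $\theta$, which gives A5.
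5. Our results have three limitations. The noise density is known. The GARCH coefficients are positive, so the boundary hypothesis $a_j=0$ is excluded. Finally, the Markov kernels come from a minimax argument and are not explicit.

## 4 Statistical testing

Let $\beta$ be the last coordinate of $\theta$, and let $e_d$ be the last basis vector. We assume that $\Theta$ is the closure of its interior, and we set
$$v(\theta)=e_d'I(\theta)^{-1}e_d,\qquad v_*=\max_\Theta v,\qquad w(\theta)=I(\theta)^{-1}e_d/v(\theta).$$
Thus $1/v$ is the efficient information for $\beta$, and $w$ is the least favorable direction.

Fix $M>0$ and $M'\ge M\max_\Theta|w|$. Among the curves of $\mathcal C(s,M')$ such that $|\beta(u)-\beta(u')|\le M|u-u'|^s$, we test
$$H_0:\ \beta(\cdot)\text{ is constant}\qquad\text{against}\qquad H_1:\ \inf_{c\in\mathbb R}\|\beta(\cdot)-c\|_\infty\ge\rho .$$
The other coordinates are unknown curves under both hypotheses. Let $R_T(\rho)$ be the infimum, over all tests, of the sum of the maximal errors of the first and second kinds.

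**Theorem 4.** *Let $s\in(1/2,1]$. Consider a regular model satisfying A5, or the tv-GARCH model under G1 and G2. Set*
$$\rho_T=\left(\frac{s+1}{2s^2}\,M^{1/s}\,v_*\,\frac{\log T}{T}\right)^{s/(2s+1)}.$$
*For every $\varepsilon\in(0,1)$, we have $R_T((1+\varepsilon)\rho_T)\to0$ and $R_T((1-\varepsilon)\rho_T)\to1$.*

**Notes.**

1. The nuisance curves and the dependence affect the boundary only through $v_*$. For a Gaussian tv-ARCH process, $2/v(\theta(u))$ is the integrand of the matrix $\Sigma$ in the efficiency bound of Truquet (2017). The same quantity thus governs the estimation of a constant coefficient and the detection of its instability.
2. For a scalar signal in white noise, constants of this form are due to Lepski and Tsybakov (2000) and Dümbgen and Spokoiny (2001), whose arguments we adapt. Brutsche and Riepl (2026) obtain a sharp adaptive constant for a deterministic volatility with independent Gaussian increments, which corresponds to $p=q=0$.

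# Supplementary material

## A Auxiliary results for the proofs

### A.1 Three preliminary lemmas

The first lemma is a standard bound of Hellinger process type. The second is familiar in quantum information theory. The third is a vector form of the embedding of Dubins (1968).

**Lemma 1.** *Let $P,Q$ be laws of a sequence of $n$ variables, with successive conditional laws $P_i,Q_i$. For deterministic $\varepsilon_i\ge0$,*
$$H(P,Q)\le\Big(\sum_i\varepsilon_i^2\Big)^{1/2}+\Big(2\,Q\big(\exists i:\ H(P_i,Q_i)>\varepsilon_i\big)\Big)^{1/2}.$$

*Proof.* Let $Q'$ use the kernel $Q_i$ when $H(P_i,Q_i)\le\varepsilon_i$, and $P_i$ otherwise. Then $H^2(Q,Q')\le2\|Q-Q'\|_{TV}$, which is at most twice the probability in the statement. Integrating the variables in reverse order shows that the affinity of $P$ and $Q'$ is at least $\prod_i(1-\varepsilon_i^2/2)_+$. Hence $H^2(P,Q')\le\sum_i\varepsilon_i^2$. ∎

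**Lemma 2.** *Let $P,Q$ be nonnegative definite matrices and $R_x=(Q+x)^{-1}$. Then*
$$\|P^{1/2}-Q^{1/2}\|_{HS}^2\le\int_0^\infty\|R_x^{1/2}(P-Q)R_x^{1/2}\|_{HS}^2\,dx.$$

*Proof.* By adding a small multiple of the identity to both matrices, we may assume that they are invertible. Let $(p_i,u_i)$ and $(q_k,v_k)$ be their eigenpairs, and let $D=P-Q$. Since $p\log(p/q)-p+q\ge(\sqrt p-\sqrt q)^2$,
$$\operatorname{tr}\big[P(\log P-\log Q)-D\big]\ge\sum_{i,k}(u_i\cdot v_k)^2(\sqrt{p_i}-\sqrt{q_k})^2=\|P^{1/2}-Q^{1/2}\|_{HS}^2 .$$
The resolvent identity gives
$$R_x-(P+x)^{-1}=R_xDR_x-R_xD(P+x)^{-1}DR_x\le R_xDR_x .$$
Thus $\log P-\log Q\le\int_0^\infty R_xDR_x\,dx$. Multiply by $P=Q+D$, take the trace, and use $\int_0^\infty R_xQR_x\,dx=\mathrm{Id}$. ∎

**Lemma 3.** *Let $\mu$ be a centered law on the ball of radius $K$ in $\mathbb R^d$, and let $B$ be a real Brownian motion. There are a stopping time $\tau$ and a predictable $\mathbb R^d$-valued process $\gamma$, both measurable functions of $(\mu,B)$, such that*
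$$|\gamma(r)|=\mathbf 1_{r\le\tau},\qquad\int_0^\infty\gamma\,dB\sim\mu,\qquad\mathbb P(\tau>2kK^2)\le2^{-k}\quad(k\in\mathbb N).$$

*Proof.* Let $U\sim\mu$. Reveal the binary digits of its coordinates one at a time, cycling through the coordinates. The conditional means of $U$ form a martingale which converges to $U$.

Given the previous digits, either the next digit is deterministic, or the next increment is centered and takes two distinct values on a line. In the second case, realize the increment by running $B$ along this line until it hits one of the two values. The value reached determines the digit.

Concatenating these steps gives a continuous martingale $M=\int\gamma\,dB$ with $|M|\le K$, terminal law $\mu$ and total duration $\tau$. Since
$$\mathbb E[\tau-\tau\wedge r\mid\mathcal F_r]=\mathbb E[|M_\infty|^2-|M_r|^2\mid\mathcal F_r]\le K^2,$$
the tail bound follows by iterating Markov's inequality. ∎

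### A.2 A functional Gaussian coupling

We set
$$\mathcal H_n=\big\{h\in(\mathbb R^d)^n:\ |h_j|\le1,\ |h_j-h_k|\le(|j-k|/n)^{1/2}\big\}.$$
The next proof compares a martingale embedding with its averaged version, an idea of Eldan et al. (2020). The additional point is the bound (A.1), which handles all the scales of a Hölder function at once.

**Lemma 4.** *Given a random element $\zeta$, let $U_1,\dots,U_n$ be conditionally independent and centered vectors of $\mathbb R^d$, with $|U_j|\le K$. Suppose that their conditional laws $\mu_j$ are identically distributed, and that $\mu_j,\mu_k$ are independent for $|j-k|\ge2$. Let $\pi$ be a finitely supported probability on $\mathcal H_n$. On an extension of the space, there are i.i.d. vectors $Z_j\sim\mathcal N(0,\mathbb EU_1U_1')$, independent of $\zeta$, such that*
$$\int\mathbb E\Big(\sum_jh_j\cdot(U_j-Z_j)\Big)^2\pi(dh)\le CdK^2\log^2(2n).$$

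*Proof.* It suffices to construct the joint law of $(\zeta,U,Z)$. By Lemma 3, write $U_j=\int\gamma_j\,dB_j$, where the Brownian motions $B_j$ are independent of each other and of $\zeta$. We include $\zeta$ in the initial $\sigma$-field.

*Construction.* In the Euclidean space $L^2(\pi)$, let $w_j(r)$ be the function $h\mapsto h_j\cdot\gamma_j(r)$. Set
$$P(r)=\sum_jw_j(r)\otimes w_j(r),\qquad Q(r)=\mathbb EP(r).$$
The martingale $\mathsf M=\sum_j\int w_j\,dB_j$ has terminal value $h\mapsto\sum_jh_j\cdot U_j$. It can be written as $\int P^{1/2}dW$ for a standard Brownian motion $W$ in $L^2(\pi)$. Indeed, invert $P^{1/2}$ on its range and use an independent Brownian motion on its kernel.

The vector $G=\int_0^\infty Q^{1/2}dW$ is Gaussian and independent of $\zeta$. It has the law of $h\mapsto\sum_jh_j\cdot Z_j$, so we can draw $Z$ conditionally on this function being equal to $G$. The quantity to be bounded is then
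$$\int_0^\infty\mathbb E\|P(r)^{1/2}-Q(r)^{1/2}\|_{HS}^2\,dr.$$

*Bound for a fixed $r$.* Let $\lambda_j(x)=\langle w_j,(Q+x)^{-1}w_j\rangle$. The vectors $w_j,w_k$ are independent for $|j-k|\ge2$, so Lemma 2 gives
$$\mathbb E\|P^{1/2}-Q^{1/2}\|_{HS}^2\le3\sum_j\mathbb E\int_0^\infty\lambda_j(x)^2dx.$$

Set $\Gamma=\mathbb E\gamma_1\gamma_1'$ and $\kappa_j=\gamma_j'\Gamma^+\gamma_j$, where $\Gamma^+$ is the pseudo-inverse. Almost surely $\gamma_j$ lies in the range of $\Gamma$, and $\mathbb E\kappa_j\le d$.

For $a\in L^2(\pi)$, put $f_k=\int a(h)h_k\,\pi(dh)$. The sequence $f$ belongs to $\|a\|\mathcal H_n$, and
$$\lambda_j(x)=\sup_{a\ne0}\frac{(\gamma_j\cdot f_j)^2}{\sum_kf_k'\Gamma f_k+x\|a\|^2}.$$
In particular, $\lambda_j(x)\le\min(\kappa_j,1/x)$. Comparing $f_j$ with its average over $\ell$ consecutive indices containing $j$, we also get
$$(\gamma_j\cdot f_j)^2\le\frac{2\kappa_j}{\ell}\sum_kf_k'\Gamma f_k+\frac{2\ell}{n}\|a\|^2,\qquad1\le\ell\le n.$$

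If $\kappa_j>0$ and $1/(n\kappa_j)\le x\le n/\kappa_j$, the choice $\ell=\lceil\sqrt{\kappa_jnx}\,\rceil$ gives $\lambda_j(x)\le6\sqrt{\kappa_j/(nx)}$. We use the bound $\kappa_j$ below this range of $x$, and the bound $1/x$ above it. This yields
$$\int_0^\infty\lambda_j(x)^2dx\le\frac{\kappa_j}{n}(2+72\log n).\tag{A.1}$$
Therefore $\mathbb E\|P^{1/2}-Q^{1/2}\|_{HS}^2\le Cd\log(2n)$.

*Integration in $r$.* We use the last bound for $r\le2K^2\lceil\log_2(2n)\rceil$. For larger $r$, we use
$$\mathbb E\|P^{1/2}-Q^{1/2}\|_{HS}^2\le2\operatorname{tr}Q\le2n\,\mathbb P(\tau_1\ge r),$$
whose integral over that range is at most $CK^2$ by Lemma 3. ∎

**Proposition 1.** *Let $(\xi_t)_{t\in\mathbb Z}$ be i.i.d., and let $Y_t\in\mathbb R^d$ be a fixed measurable function of $(\xi_{t-L+1},\dots,\xi_t)$. Suppose that $|Y_t|\le K$ and $\mathbb E[Y_t\mid\xi_u,u<t]=0$, and set $\Sigma=\operatorname{Var}(Y_1)$. There is a coupling of $(\xi_t)$ with i.i.d. vectors $G_t\sim\mathcal N(0,\Sigma)$ such that*
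$$\sup_{h\in\mathcal H_m}\mathbb E\Big(\sum_{t=1}^mh_t\cdot(Y_t-G_t)\Big)^2\le CdK^2L^2\log^2(2m).$$

*Proof.* We first bound the average over $h\sim\pi$, for a finitely supported $\pi$. As in Berkes et al. (2014), we condition on separated blocks.

Let $\zeta_i=(\xi_{(i-1)L+1},\dots,\xi_{iL})$, $\zeta=(\zeta_{2i})_i$ and $n=\lfloor m/(2L)\rfloor$. For $j\le n$, let $U_j$ be the sum of the $Y_t$ over $2(j-1)L<t\le2jL$. It is a function of $(\zeta_{2j-2},\zeta_{2j-1},\zeta_{2j})$. By the martingale property, $\varphi_j=\mathbb E[U_j\mid\zeta]$ depends only on $\zeta_{2j}$.

Replace $h_t$ by $h_{2jL}$ on the $j$-th block, and drop the indices $t>2nL$. The $Y_t$ are uncorrelated, so this changes $\sum_th_t\cdot Y_t$ by at most $CK\sqrt L$ in $L^2$. The same is true for $\sum_th_t\cdot G_t$. This settles the case $n=0$. Otherwise, note that $(h_{2jL})_{j\le n}\in\mathcal H_n$.

Lemma 4 applies to $(U_j-\varphi_j)$ given $\zeta$, and gives a Gaussian sequence $Z''$ independent of $\zeta$. It also applies to the i.i.d. sequence $(\varphi_j)$ with a trivial conditioning, and gives a Gaussian sequence $Z'$. We generate $Z'$ from $(\varphi_j)$ and fresh randomness, so that $Z'$ and $Z''$ are independent. The vectors $Z'_j+Z''_j$ are then i.i.d. $\mathcal N(0,2L\Sigma)$. Drawing the $G_t$ conditionally on these block sums gives the bound on average over $\pi$.

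To obtain one coupling for all $h$, consider the matrices $\mathbb E(Y-G)(Y-G)'$ produced by all couplings. They form a bounded convex set. The convex hull of $\{hh':h\in\mathcal H_m\}$ is compact, and each of its points comes from a finitely supported $\pi$. Apply the minimax theorem to the trace pairing between this hull and the closure of the first set. Approximating the optimal matrix by an actual coupling costs at most a factor 2. ∎

## B Proof of Theorem 1

We write $a\preceq b$ for $a\le C(\log T)^Cb$. A quantity is *negligible* if it is $O(T^{-D})$ for every $D$. All bounds are uniform in the parameters and histories considered, and $T$ is large. We set $L=\lceil\log^3T\rceil$, and we call a history $x$ *good* if $V(x)\le\log^2T$.

We begin with three consequences of the assumptions.

First, $\|S_t^{\theta,\emptyset}\|_k\le Ck^C$ by A1 and A2. Compare $S_{t+u}^{\theta,\emptyset}$ with the score of the process restarted from $\emptyset$ at time $u$. Use A3 when $V(x_u^{\theta,\emptyset})$ is less than a small multiple of $t$, and use A2 and the fourth moments otherwise. The $L^2$ distance is at most $Ce^{-ct}$. Hence $I$ exists, is bounded, and
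$$\|\operatorname{Var}(S_t^{\theta,\emptyset})-I(\theta)\|\le Ce^{-ct}.\tag{B.1}$$

Second, A1 gives
$$H\big(g_\theta(\cdot\mid x),g_{\theta'}(\cdot\mid x)\big)\preceq|\theta-\theta'|\qquad\text{for good }x.\tag{B.2}$$

Third, run the model with a constant parameter from a good $x$. By A2, outside an event of negligible probability,
$$V(x_t)\le C\log^2T\ \text{ for all }t\le T,\qquad x_t\text{ is good for }L\le t\le T.\tag{B.3}$$
If $x=\emptyset$, the second statement holds for all $t\le T$.

### B.1 Gaussian approximation of one block

**Proposition 2.** *Fix $\eta>0$. Let $m\le T$, $\delta\ge1/T$ and $m\delta^2\le T^{-\eta}$. Let $\vartheta\in\Theta$, and let $x$ be good. For $h\in\delta\mathcal H_m$ with $\vartheta+h_t\in\Theta$, let $P_h^x$ be the law of $m$ observations following $x$, with parameters $\vartheta+h_t$. Let*
$$N_h=\bigotimes_{t\le m}\mathcal N\big(I(\vartheta)h_t,I(\vartheta)\big).$$

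1. *For every event $\mathcal A$, $P_h^x(\mathcal A)\preceq\delta^2+P_0^x(\mathcal A)^{1/2}$.*
2. *There are Markov kernels $\mathsf K,\mathsf K'$, measurable in $x$ and not depending on $h$, such that $H(\mathsf KP_h^x,N_h)+H(\mathsf K'N_h,P_h^x)\preceq\delta$.*

*Proof.* **Passage to the innovations.** Let $\mathbb P$ be the law of $(\xi_1,\dots,\xi_m)$, and generate $X_t,x_t,S_t$ from $x$ with the parameter $\vartheta$. Set
$$R_t^2=\frac{g_{\vartheta+h_t}}{g_\vartheta}(X_t\mid x_{t-1}),\qquad d\widetilde P_h=\prod_tR_t^2\,d\mathbb P.$$
The map $\xi\mapsto X$ sends $\widetilde P_h$ to $P_h^x$. The conditional law of $\xi$ given $X$ under $\mathbb P$ sends $P_h^x$ back to $\widetilde P_h$. Both kernels can be chosen measurable in $x$, so it suffices to study $\widetilde P_h$.

**Linearization.** For $t>L$, let $S_t^\circ$ be the score at time $t$ of the process restarted from $\emptyset$ at time $t-L$. The moment bound above, with $k=\lceil\log^2T\rceil$, provides a level $K\preceq1$ such that $\mathbb P(|S_t^\circ|>K)$ is negligible. Define
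$$Y_t=S_t^\circ\mathbf 1_{|S_t^\circ|\le K}-\mathbb E\big[S_t^\circ\mathbf 1_{|S_t^\circ|\le K}\mid\xi_u,u<t\big]\quad(t>L),\qquad Y_t=0\quad(t\le L).$$
Then $|Y_t|\le2K$. For $t>L$, the quantities $\mathbb E|S_t^\circ-Y_t|^2$ and $\|\operatorname{Var}Y_t-I(\vartheta)\|$ are negligible, the second by (B.1). Set
$$dQ_h=e^\Lambda d\mathbb P,\qquad e^\Lambda=\prod_t(1+h_t\cdot Y_t).$$
This is a probability measure, and $\mathbb Ee^{2\Lambda}\le(1+4K^2\delta^2)^m\le2$. Hence $Q_h(\mathcal A)\le(2\mathbb P(\mathcal A))^{1/2}$ for every event $\mathcal A$.

Let $\|\cdot\|_{(t)}$ denote the conditional $L^2(\mathbb P)$ norm given $\xi_u$, $u<t$. By A1,
$$\big\|R_t-\sqrt{1+h_t\cdot Y_t}\big\|_{(t)}\le CV(x_{t-1})^2\delta^2+\delta\|S_t-Y_t\|_{(t)}+4K^2\delta^2 .$$
Use (B.3), A3 applied at time $t-L$, and Markov's inequality. Outside an event of negligible probability, they give $\|S_t-Y_t\|_{(t)}\le1/T$ for $t>L$ and $\|S_t\|_{(t)}\preceq1$ for $t\le L$. This event is also negligible under $Q_h$. Lemma 1 now yields
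$$H^2(\widetilde P_h,Q_h)\preceq m\delta^4+L\delta^2\preceq\delta^2.\tag{B.4}$$
Point 1 follows, because $\widetilde P_h(\mathcal A)\le2Q_h(\mathcal A)+2H^2(\widetilde P_h,Q_h)$.

**Coupling of the likelihoods.** Apply Proposition 1 to $(Y_t)_{L<t\le m}$. Write the resulting Gaussian vectors as $(\operatorname{Var}Y_t)^{1/2}$ times standard ones, and replace this factor by $I(\vartheta)^{1/2}$. The error is negligible. Add independent Gaussian vectors for $t\le L$. We obtain a coupling $\mu$ of $\xi$ with $G\sim N_0$, not depending on $h$ or $x$, such that
$$\Big\|\sum_th_t\cdot(Y_t-G_t)\Big\|_2\preceq\delta.$$

The log-density of $N_h$ with respect to $N_0$ is $\Lambda'=\sum_t\big(h_t\cdot G_t-\frac12h_t'I(\vartheta)h_t\big)$. Expanding the logarithm,
$$\Lambda-\Lambda'=\sum_th_t\cdot(Y_t-G_t)-\frac12\sum_t\big[(h_t\cdot Y_t)^2-h_t'I(\vartheta)h_t\big]+O(mK^3\delta^3).$$
The second sum has mean $\preceq\delta^2$ in absolute value. Its terms are $L$-dependent, so its variance is $\preceq m\delta^4$. Since $m\delta^2\le1$, we obtain $\|\Lambda-\Lambda'\|_2\preceq\delta$.

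We have $\Lambda\le\sum_th_t\cdot Y_t$ and $\Lambda'\le\sum_th_t\cdot G_t$. Azuma's inequality, the Gaussian tail bound and $m\delta^2\le T^{-\eta}$ show that $\mu(\Lambda\vee\Lambda'>1)$ is negligible. Both $e^\Lambda$ and $e^{\Lambda'}$ are bounded in $L^2$. Therefore
$$\mathbb E_\mu\big(e^{\Lambda/2}-e^{\Lambda'/2}\big)^2\le\tfrac e4\|\Lambda-\Lambda'\|_2^2+C\mu(\Lambda\vee\Lambda'>1)^{1/2}\preceq\delta^2 .$$

The measures $e^\Lambda\mu$ and $e^{\Lambda'}\mu$ are thus at Hellinger distance $\preceq\delta$. The first has $\xi$-marginal $Q_h$, and its conditional law of $G$ given $\xi$ is that of $\mu$. The second has $G$-marginal $N_h$, and its conditional law of $\xi$ given $G$ is that of $\mu$. These two conditional laws are the required kernels, by (B.4) and the contraction of $H$ under kernels. ∎

### B.2 Stability and preliminary estimators

Since $s>1/2$, we can fix exponents such that
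$$\frac12<\gamma<\frac{2s}{2s+1},\qquad0<\gamma_0<1-\frac1{2s},\qquad0<5\eta<\min\Big\{\gamma_0,\ 2\gamma-1,\ s-\gamma\big(s+\tfrac12\big)\Big\}.$$
Set $n_0=\lceil T^{\gamma_0}\rceil$ and $n_*=\lceil T^\gamma\rceil$. For $\theta\in\mathcal C(s,M)$, $n\le n_*$ and $|t-u|\le n$, we have
$$|\theta_t-\theta_u|\le T^{-\eta}n^{-1/2}\,(|t-u|/n)^{1/2}.\tag{B.5}$$
Let $\Theta_T\subset\Theta$ be a $1/T$-net with $O(T^d)$ points.

**Lemma 5.** *The following bounds hold uniformly over $\mathcal C(s,M)$.*

1. *$P_{T,\theta}(x_t\text{ is not good for some }t\le T)\preceq T/n_*^2$.*
2. *For $n_0\le n\le n_*$ and $n\le\tau\le T$, there is a $\Theta_T$-valued function $\hat\vartheta$ of $x_\tau$ such that*
$$P_{T,\theta}\big(x_{\tau-n}\text{ is good},\ |\hat\vartheta-\theta_\tau|>\tfrac12T^\eta n^{-1/2}\big)\preceq1/n.$$

*Proof.* Consider a window of length at most $n\le n_*$ which starts from a good history. Let $\vartheta\in\Theta_T$ be nearest to the value of $\theta$ at the end of the window. By (B.5), Proposition 2 applies with $\delta=T^{-\eta/2}n^{-1/2}$. An event which is negligible under the constant parameter $\vartheta$ therefore has true conditional probability $\preceq1/n$.

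For point 1, take windows of length $n_*$ starting at the multiples of $\lfloor n_*/2\rfloor$, truncated at $T$. Apply (B.3) to each of them in turn. Each window supplies a good starting history for the next one, and there are $O(T/n_*)$ windows.

For point 2, let $t_j=\tau-n+jL$. Let $\hat\vartheta$ maximize
$$\sum_{1\le j\le n/L}\log g_{\theta'}(X_{t_j}\mid x_{t_j-1})$$
over $\theta'\in\Theta_T$. It suffices to work under the constant parameter $\vartheta$.

Fix $\theta'$ with $|\theta'-\vartheta|^2\ge L\log^2T/n$, and put $Z_j=(g_{\theta'}/g_\vartheta)^{1/2}(X_{t_j}\mid x_{t_j-1})$. When $x_{t_{j-1}}$ is good, A4 gives
$$\mathbb E[Z_j\mid x_{t_{j-1}}]\le1-c|\theta'-\vartheta|^2.$$
Consequently,
$$\mathbb E\prod_jZ_j\mathbf 1_{\{x_{t_{j-1}}\text{ good}\}}\le e^{-c\log^2T}.$$
The event $\hat\vartheta=\theta'$ implies $\prod_jZ_j\ge1$. By (B.3) and a union bound over $\Theta_T$, we get $|\hat\vartheta-\vartheta|\preceq n^{-1/2}$ outside a negligible event. ∎

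### B.3 The global kernel

By symmetry, it suffices to transform data from model $A$ into data from model $B$. Set $n(t)=\min(t,n_*)$ and
$$\tau_0=n_0,\qquad\tau_{k+1}=\min\big\{T,\ \tau_k+\lfloor n(\tau_k)T^{-3\eta}\rfloor\big\},\qquad\delta_k=T^\eta n(\tau_k)^{-1/2}.$$
Let $k_*$ be the first index with $\tau_{k_*}=T$. Every block $(\tau_k,\tau_{k+1}]$ except the last has length at least $n(\tau_k)T^{-3\eta}/2$. Also, $n(t)\le2n(\tau_k)$ on this block. Hence
$$\sum_{k\le k_*}\delta_k^2\le CT^{5\eta}\sum_{n_0<t\le T}n(t)^{-2}+\frac{CT^{2\eta}}{n_*}\le CT^{5\eta}\Big(\frac1{n_0}+\frac T{n_*^2}\Big).\tag{B.6}$$

Let $\hat\vartheta_k$ be the estimator of Lemma 5 computed from the input data, with $\tau=\tau_k$ and $n=n(\tau_k)$. We say that stage $k$ *succeeds* if the input history at time $\tau_k$ is good and $|\hat\vartheta_k-\theta_{\tau_k}|\le\delta_k/2$. By Lemma 5,
$$\mathbb P(\text{some stage fails})\preceq T/n_*^2+\sum_k\delta_k^2.\tag{B.7}$$

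We now define the kernel. The output history is initially empty. For $k<k_*$, we proceed in two steps.

- Apply the kernel $\mathsf K$ of model $A$ to the input block $(\tau_k,\tau_{k+1}]$, with center $\hat\vartheta_k$ and the current input history.
- Apply the kernel $\mathsf K'$ of model $B$ to the result, with the same center and the current output history. Append the block obtained to the output.

The kernels are defined arbitrarily when a history is not good. This produces $T-n_0$ outputs. We generate the last $n_0$ outputs from model $B$ with the parameter $\hat\vartheta_{k_*}$.

We compare the law of the output with $P^B_{T,\theta^+}$, where
$$\theta^+(u)=\theta\big(\min(u+n_0/T,1)\big).$$
This curve belongs to $\mathcal C(s,M)$. For the analysis, modify the construction as follows: at a stage which fails, draw the output from its exact conditional law under $P^B_{T,\theta^+}$. The total variation cost of this change is bounded by (B.7).

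Condition on the input up to time $\tau_k$ and on all earlier outputs. The next input block still has its conditional law under model $A$, because the outputs do not affect the input. If stage $k$ succeeds, (B.5) shows that $h=(\theta_t-\hat\vartheta_k)_t$ satisfies the hypotheses of Proposition 2 with $\delta=\delta_k$. The Gaussian laws $N_h$ of the two models are *the same*, since $I^A=I^B$.

Thus, whenever the output history is good, the next output block is within Hellinger distance $\preceq\delta_k$ of its target conditional law. By convexity of $H^2$, this remains true when we condition on the earlier outputs only. By (B.2), each of the last $n_0$ outputs is likewise within distance $\preceq\delta_{k_*}$ of its target.

We apply Lemma 1 with $Q=P^B_{T,\theta^+}$, and we use Lemma 5 for model $B$. The squared Hellinger error of the modified output is
$$\preceq\ \sum_k\delta_k^2+\frac{n_0T^{2\eta}}{n_*}+\frac T{n_*^2}.$$
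Finally, (B.2) and the same two lemmas give
$$H^2\big(P^B_{T,\theta^+},P^B_{T,\theta}\big)\preceq T(n_0/T)^{2s}+T/n_*^2.$$
By (B.6) and the choice of exponents, each of these errors is bounded by a negative power of $T$. ∎

## C Proof of Theorem 2

**Point 1.** Consider the regression model $X_t=F(\theta_t)+\xi_t$, where $\xi_t$ is standard Gaussian in $\mathbb R^N$. It satisfies A1–A3 with $V=1$ and the score $DF(\theta)'(y-F(\theta))$. It satisfies A4 because an injective immersion is bi-Lipschitz on a compact set. Its information is $I$ by (3.1), so Theorem 1 applies.

By sufficiency, this regression is equivalent to (1.2) with the drift $F(\theta(\lceil Tu\rceil/T))$. As in Brown and Low (1996), the squared Hellinger distance to the law of (1.2) is at most
$$CT\int_0^1\big|F(\theta(u))-F(\theta(\lceil Tu\rceil/T))\big|^2du\le CT^{1-2s}.$$

**Point 2.** Let $\theta$ be an interior point, and consider the constant curves $\theta$ and $\theta+z/\sqrt T$. By point 1, the total variation distance between their laws converges to a fixed, strictly increasing function of $z'I(\theta)z$. Equivalent experiments have the same limit, for every $z$.

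**Point 3.** Let $\theta^0$ be an interior point and $e$ a unit vector. For a small $c$, the constant curve $\theta^0$ and the curve
$$\theta^1(u)=\theta^0+cT^{-1/2}\operatorname{dist}(Tu,\mathbb Z)\,e$$
belong to $\mathcal C(s,M)$ for every $s\le1/2$. They agree at all points $t/T$, so they give the same law in $\mathcal E_T$. In $\mathcal G_T$, their laws stay apart, because
$$T\int_0^1|F(\theta^1(u))-F(\theta^0)|^2du\to c^2e'I(\theta^0)e/12>0.$$

For the last assertion, we use the idea of Brown and Zhang (1998). Let $\Theta=[-1,1]$, and let $\xi_t$ be standard Gaussian. The models $X_t=e^{\theta_t/\sqrt2}\xi_t$ and $X_t=\theta_t+\xi_t$ are regular, and both have $I=1$. Their scores are $S=(\xi^2-1)/\sqrt2$ and $S=\xi$.

Take $\theta_t=\pm cT^{-1/2}$ with independent uniform signs, and interpolate linearly. For a small $c$, these curves belong to $\mathcal C(s,M)$. The statistician guesses the signs, and loses 1 if at most half of the guesses are correct.

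The posterior signs are independent, so the Bayes rule guesses each sign separately. Each guess is correct with probability $\frac12+\frac12cT^{-1/2}(\mathbb E|S|+o(1))$. The Bayes risk therefore tends to $\mathbb P(\xi_1>c\,\mathbb E|S|)$. The two values of $\mathbb E|S|$ are $2/\sqrt{\pi e}$ and $\sqrt{2/\pi}$, so the two limits differ. ∎

## D Proof of Theorem 3

We first verify A1–A5 for a version of (1.1) in which the coefficients are frozen at time $t$. We then compare the two versions. We assume $p\ge1$, since the case $p=q=0$ needs only Step 2.

**Step 1: the stationary recursion.** For a constant $\theta$, the vector
$$z_t=(X_t^2,\dots,X_{t-p+1}^2,\sigma_t^2,\dots,\sigma_{t-q+1}^2)'$$
satisfies $z_t=\mathbf A_tz_{t-1}+\mathbf b_t$. The pairs $(\mathbf A_t,\mathbf b_t)$ are i.i.d., and their entries are affine functions of $\theta$ with nonnegative coefficients. We use the entrywise $\ell^1$ norm.

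If the Lyapunov exponent is negative, then $\mathbb E\log\|\mathbf A_k\cdots\mathbf A_1\|<0$ for some $k$. Hence $\mathbb E\|\mathbf A_k\cdots\mathbf A_1\|^r<1$ for a small $r$, as in Berkes et al. (2003). This is an open condition on $\theta$, so $\mathcal U$ is open.

Let $\Theta^+\subset\mathcal U$ be a compact neighborhood of $\Theta$. Cover it by finitely many boxes whose upper corners lie in $\mathcal U$. By monotonicity in $\theta$, there is $r\in(0,1]$ with $\mathbb E|\xi_1|^{2r}<\infty$ and
$$\mathbb E\sup_{\theta\in\Theta^+}\|\mathbf A_t\cdots\mathbf A_1\|^r\le Ce^{-ct}.\tag{D.1}$$
The series defining the stationary solution thus converges uniformly on $\Theta^+$, almost surely. We denote its infinite past by $\bar x(\theta)$. Moreover, $\bar b=\max_{\Theta^+}\sum_jb_j<1$ (Bougerol and Picard, 1992).

**Step 2: the frozen model and A1.** Let $x_{[k]}$ be the $k$-th most recent entry of $x$, or $0$ if there is none. Define
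$$\sigma^2(\theta;x)=c_0(\theta)+\sum_{k\ge1}c_k(\theta)x_{[k]}^2,\qquad c_0=\frac{a_0}{1-B(1)},\qquad\sum_{k\ge1}c_kz^k=\frac{A(z)}{1-B(z)}.$$
Let $\lambda=\log\sigma^2$ and $f_\lambda(y)=e^{-\lambda/2}f(ye^{-\lambda/2})$. The frozen model is
$$g_\theta(\cdot\mid x)=f_{\lambda(\theta;x)},\qquad\Phi_\theta(x,\xi)=\sigma(\theta;x)\xi.$$
For a constant parameter, it satisfies the GARCH recursion.

For $k\ge1$, $c_k$ is a polynomial of degree at most $k$ with nonnegative coefficients. Its derivatives of order $j$ are therefore bounded by $C_jk^jc_k$ on $\Theta^+$. Also, $c_k\le C\bar b^{k/q}$. Choose $\varrho\in(0,1)$ with $\varrho^2>\bar b^{1/q}$ (any $\varrho$ if $q=0$), and set
$$V(x)=1+\log\Big(1+\sum_k\varrho^kx_{[k]}^2\Big).$$
In $\sum_kk^jc_kx_{[k]}^2$, the terms with $k\le CV(x)$ contribute at most $C_jV^j\sigma^2$. The remaining terms contribute at most $C_j\varrho^{CV}e^V$, which is bounded if $C$ is large. Hence
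$$|\nabla\lambda|\le CV,\qquad|\nabla^2\lambda|\le CV^2.$$

Put $z=ye^{-\lambda/2}$. The first two derivatives of $\sqrt{f_\lambda}$ in $\lambda$ are
$$\tfrac12\psi(z)\sqrt{f_\lambda}\qquad\text{and}\qquad\tfrac14\big(\psi(z)^2-z\psi'(z)\big)\sqrt{f_\lambda}.$$
By G1, their $L^2$ norms are finite and do not depend on $\lambda$. Taylor's formula gives A1 for close pairs $\theta,\theta'$, with $S_\theta=\psi(y/\sigma)\nabla\lambda$. For distant pairs, the bound is trivial.

The function $\chi(z)=H^2(f_0,f_z)$ is bounded and Lipschitz. It is positive for $z\ne0$, tends to 2 at infinity, and is equivalent to $z^2\,\mathbb E\psi(\xi_1)^2/4$ at $0$. Hence $\chi(z)\ge c\min(1,z^2)$.

**Step 3: A2 and A3.** Let
$$D(x,x')=\sum_k\varrho^k\big|x_{[k]}^2-(x'_{[k]})^2\big|.$$
The initial state satisfies $\|z_0\|\le Ce^{V(x)}$. For two processes driven by the same noise, $z_t-z_t'=\mathbf A_t\cdots\mathbf A_1(z_0-z_0')$. By (D.1) and the subadditivity of $y\mapsto y^r$,
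$$\mathbb Ee^{rV(x_t)}\le C\big(1+e^{rV(x)-ct}\big),\qquad\mathbb ED(x_t,x_t')^r\le Ce^{-ct}\big(e^{rV(x)}+e^{rV(x')}\big).\tag{D.2}$$
These bounds also hold for infinite histories, and $\mathbb Ee^{rV(\bar x(\theta))}\le C$. The first bound is A2.

Uniformly in $\theta'\in\Theta^+$, we have
$$|\lambda(\theta';x)-\lambda(\theta';x')|\le CD(x,x'),$$
$$|\nabla\lambda(\theta';x)-\nabla\lambda(\theta';x')|\le C\big(V(x)+V(x')\big)\min\big(1,D(x,x')\big).$$
The Cauchy–Schwarz inequality and (D.2) give A3. Taking $x'=\bar x(\theta)$ shows that $I$ is the matrix in the statement.

**Step 4: A4.** By (D.2) and the properties of $\chi$, it suffices to prove
$$\mathbb E\min\Big\{1,\big(\lambda(\theta';\bar x(\theta))-\lambda(\theta;\bar x(\theta))\big)^2\Big\}\ge c|\theta-\theta'|^2,\qquad\theta,\theta'\in\Theta.$$
Suppose that this fails. By compactness, the continuity of $\bar x(\cdot)$ and Fatou's lemma, we obtain an almost sure relation
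$$\alpha_0+\sum_{k\ge1}\alpha_k\,\bar x_{[k]}(\theta)^2=0.$$
Here either $\alpha_k=c_k(\theta')-c_k(\theta)$ for some $\theta'\ne\theta$, or $\alpha_k=e\cdot\nabla c_k(\theta)$ for some unit vector $e$.

A first nonzero $\alpha_k$ with $k\ge1$ would make a squared innovation a function of its past. So all the $\alpha_k$ vanish.

In the first case, coprimality forces $\theta'=\theta$. In the second case, denote derivatives in the direction $e$ by a dot. Then $\dot A(1-B)+A\dot B=0$, so $1-B$ divides $\dot B$. Since $\deg\dot B\le q$ and $\dot B(0)=0$, we get $\dot B=0$. Then $\dot A=0$ and $\dot a_0=0$, so $e=0$.

Both cases are impossible, which proves A4. The second argument also shows that $I$ is positive definite on $\mathcal U$.

**Step 5: A5.** The stationary series has the form $\bar x_{[k]}(\theta)^2=\sum_{n\ge0}\pi_{k,n}(\theta)$. Each $\pi_{k,n}$ is a polynomial of degree at most $n+1$ with nonnegative random coefficients. By (D.1), $\mathbb E\sup_{\Theta^+}\pi_{k,n}^r\le Ce^{-cn}$.

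Consider the functions
$$\bar\sigma^2(\theta)=c_0+\sum_{k,n}c_k\pi_{k,n},\qquad\mathbf n(\theta)=\nabla c_0+\sum_{k,n}\pi_{k,n}\nabla c_k.$$
Each of their derivatives of order $j$, divided by $\bar\sigma^2$, is bounded on $\Theta^+$ by
$$C_j\Big(1+\sum_{k,n}(k+n+1)^{j+1}\min\big\{1,\ C\varrho^k\sup_{\Theta^+}\pi_{k,n}\big\}\Big).$$
For every $\ell\ge1$, the minimum has $L^\ell$ norm at most $Ce^{-c(k+n)/\ell}$. The bound thus has moments of all orders. We may therefore differentiate $I=\mathbb E\psi(\xi_1)^2\,\mathbb E[\mathbf n\mathbf n'/\bar\sigma^4]$ any number of times under the expectation.

**Step 6: comparison with (1.1).** Set $\theta_t=\theta(0)$ for $t\le0$, and unroll the recursion (1.1). This writes $\sigma_t^2$ as a sum of nonnegative terms. Each term is a product of coefficients $b_j$ with total lag $\ell$, multiplied by $a_0$ or by some $a_iX_{t-\ell-i}^2$. The frozen variance $\sigma^2(\theta_t;x_{t-1})$ is the same sum with all the coefficients taken at time $t$.

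For $\ell\le L$, corresponding terms differ by a factor $1+O(L(L/T)^s)$. In either sum, the terms with $\ell>L$ total at most $C\varrho^Le^{V(x_{t-1})}$. On good histories, this gives
$$|\log\sigma_t^2-\lambda(\theta_t;x_{t-1})|\preceq T^{-s}.$$
Let $s>1/2$, and apply Lemma 1 with $Q$ the frozen law. By Lemma 5, the squared Hellinger distance between the two versions is $\preceq T^{1-2s}+T/n_*^2$. Theorem 2 now gives the equivalence.

For $s\le1/2$, the two curves $\theta^0,\theta^1$ of Appendix C give the same law in (1.1), so the equivalence fails. ∎

## E Proof of Theorem 4

By Theorems 2 and 3, we may work in the white noise model (1.2). Let $\phi(x)=(1-|x|^s)_+$ and $b=(\rho_T/M)^{1/s}$. Direct computation gives
$$\int\phi=\frac{2s}{s+1},\qquad\int\phi^2=\frac{4s^2}{(s+1)(2s+1)},$$
$$\frac{T\rho_T^2b\int\phi^2}{v_*}=\frac{2\log T}{2s+1}\sim2\log\frac1b.\tag{E.1}$$

### E.1 Upper bound

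By adding and subtracting independent noise, split $Y$ into two independent copies of (1.2), with sample sizes $T/\log T$ and $T'=T-T/\log T$.

Average the first copy over intervals with length of order $T^{-1/(2s+1)}$, and project the averages on $F(\Theta)$. Since $F$ is bi-Lipschitz, this gives a step function $\tilde\theta$ such that
$$\|\tilde\theta-\theta\|_\infty\preceq T^{-s/(2s+1)}$$
with probability tending to one, uniformly in $\theta$. We condition on the first copy and work on this event.

From the second copy $Y$, form
$$e_d'\tilde\theta(u)\,du+e_d'I(\tilde\theta(u))^{-1}DF(\tilde\theta(u))'\big(dY(u)-F(\tilde\theta(u))\,du\big).$$
By (3.1), its drift is $\beta(u)+O(|\tilde\theta(u)-\theta(u)|^2)$ and its noise variance is $v(\tilde\theta(u))/T'$. Adding independent noise, we obtain
$$dZ=(\beta+r)\,du+(v_*/T')^{1/2}dB,\qquad\|r\|_\infty=o(\rho_T).$$

Fix $\epsilon>0$ with $2\epsilon^s<\varepsilon$, and cut $[0,1]$ into equal cells of length between $\epsilon b/2$ and $\epsilon b$. We define a step function $\hat\beta$ as follows.

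- On a cell whose midpoint $u$ lies in $[b,1-b]$, set $\hat\beta=(b\int\phi)^{-1}\int\phi((u'-u)/b)\,dZ(u')$.
- On each of the remaining cells, whose number is bounded, let $\hat\beta$ be the average of $dZ$ over the cell.

Since $\int|x|^s\phi(x)\,dx/\int\phi=1/(2s+1)$, the bias is everywhere at most
$$\big((2s+1)^{-1}+\epsilon^s+o(1)\big)\rho_T.$$
Under $H_0$, it is $o(\rho_T)$. On any fixed cell, the stochastic error is $O_{\mathbb P}((Tb)^{-1/2})=o_{\mathbb P}(\rho_T)$. By a Gaussian union bound and (E.1), its maximum over all cells is at most $\big(2s/(2s+1)+o_{\mathbb P}(1)\big)\rho_T$.

We reject $H_0$ when
$$\max\hat\beta-\min\hat\beta>2\Big(\frac{2s}{2s+1}+\epsilon^s\Big)\rho_T.$$
The level of this test tends to zero. Under the alternative, $\max\beta-\min\beta\ge2(1+\varepsilon)\rho_T$. Evaluating $\hat\beta$ at a maximizer and at a minimizer of $\beta$ gives
$$\max\hat\beta-\min\hat\beta\ge2\Big(\frac{2s}{2s+1}+\varepsilon-\epsilon^s-o_{\mathbb P}(1)\Big)\rho_T.$$
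The power thus tends to one, uniformly over the alternative.

### E.2 Lower bound

Choose an interior point $\theta^*$ with $v(\theta^*)\ge(1-\varepsilon)v_*$. Let $\rho=(1-\varepsilon)\rho_T$ and $b_1=(\rho/M)^{1/s}$. Take $n\asymp1/b_1$ translates $\phi_j$ of $\rho\phi(\cdot/b_1)$ with disjoint supports in $[0,1/3]$. Take $n$ further translates $\tilde\phi_k$ with disjoint supports in $[2/3,1]$.

The constant curve $\theta^*$ belongs to $H_0$. For large $T$, the curves
$$\theta^*+w(\theta^*)(\phi_j-\tilde\phi_k)$$
belong to the alternative with separation $\rho$. Here we use $e_d'w=1$ and $M'\ge M|w(\theta^*)|$.

Since $w'Iw=1/v$, equation (E.1) shows that each bump has energy
$$\mu^2=T\int\big|F(\theta^*\pm w(\theta^*)\phi_j)-F(\theta^*)\big|^2=(1+o(1))\frac{T\rho^2b_1\int\phi^2}{v(\theta^*)}\le2(1-\varepsilon)\log n$$
for large $T$.

Put the uniform prior on $(j,k)$. Under $\theta^*$, the likelihood ratio of the mixture is a product of two independent averages. Each is an average of $n$ i.i.d. variables $e^{\mu Z-\mu^2/2}$, with $Z$ standard Gaussian.

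Choose $a\in(1,2]$ with $a(1-\varepsilon)<1$. By the von Bahr–Esseen inequality, the centered moment of order $a$ of each average is at most
$$Cn^{1-a}e^{a(a-1)\mu^2/2}\le Cn^{(a-1)(a(1-\varepsilon)-1)}\to0.$$
The likelihood ratio therefore tends to one in $L^1$, and $R_T((1-\varepsilon)\rho_T)\to1$. ∎
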